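\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathrm B}
\newcommand{\e}{\epsilon}
\newcommand{\strep}{\pi_{\mathrm s}}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\Cstar}{\ensuremath{\mathrm C^\ast}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Doubly non-commuting isometries]{Doubly non-commuting isometries: a short proof that the standard representation is injective}
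\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jeu, Kuzmin, and Pinto proved that the standard representation of the universal $\mathrm C^\ast$-algebra of doubly non-commuting isometries and unitaries is injective. We derive this, for all values of the parameters, from two elementary lemmas: tensoring a representation with the ordinary shifts decreases no norms, and the outcome is always a multiple of the standard representation. Nuclearity is a by-product.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:introduction}

\noindent
This note is about the following family of \Cstar-algebras.

\begin{definition}\label{def:algebra}
Fix integers $n\geq 1$ and $0\leq l\leq n$, and constants $z_{ij}\in\TT$ with $z_{ji}=\overline z_{ij}$ for distinct $i,j\in\{1,\dotsc,n\}$.\footnote{This is the condition intended in \cite[Definition~1.1]{JKP}, where it is printed as $z_{ij}=\overline z_{ij}$; compare \cite[Theorem~3.1]{JKP}.} We write $\A=\A_{\{z_{ij}\};l,n-l}$ for the universal unital \Cstar-algebra on isometries $s_1,\dotsc,s_l$ and unitaries $s_{l+1},\dotsc,s_n$ subject to
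\begin{equation}\label{eq:relations}
s_i^\ast s_j=\overline z_{ij}\,s_js_i^\ast
\qquad\text{and}\qquad
s_is_j=z_{ij}\,s_js_i
\qquad(i\neq j).
\end{equation}
\end{definition}

These relations have a model by weighted shifts; see \cite[Section~4]{JP}. Put $\Gamma_i\coloneqq\NN_0=\{0,1,2,\dotsc\}$ for $i\leq l$ and $\Gamma_i\coloneqq\ZZ$ for $i>l$, and let
\[
\Gamma\coloneqq\Gamma_1\times\dotsb\times\Gamma_n,
\qquad
H\coloneqq\ell^2(\Gamma)=\ell^2(\Gamma_1)\otimes\dotsb\otimes\ell^2(\Gamma_n).
\]
Let $(\e_k)_{k\in\Gamma}$ be the usual orthonormal basis of $H$, and let $\delta_i\in\Gamma$ be the $i$th coordinate vector. The ordinary shifts $T_i$ and the weighted shifts $S_i$ on $H$ are given by
\begin{equation}\label{eq:shifts}
T_i\e_k\coloneqq\e_{k+\delta_i},
\qquad
S_i\e_k\coloneqq z_{i,1}^{k_1}\dotsm z_{i,i-1}^{k_{i-1}}\,\e_{k+\delta_i}.
\end{equation}
They are isometries, and they are unitary when $i>l$. The $T_i$ satisfy \eqref{eq:relations} with all constants replaced by $1$, and the $S_i$ satisfy \eqref{eq:relations} as it stands.\footnote{It suffices to check this for $j<i$. The operators $S_i$ and $S_i^\ast$ are elementary tensors whose factors commute with those of $S_j$, except in position $j$. There $S_j$ has the shift $T$ and $S_i$ has $D=\operatorname{diag}(z_{ij}^m)_{m\in\Gamma_j}$, and $DT=z_{ij}TD$ and $D^\ast T=\overline z_{ij}TD^\ast$.} The \emph{standard representation} is the unital representation
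\[
\strep\colon\A\to\B(H),\qquad \strep(s_i)=S_i.
\]

The main theorem of de Jeu, Kuzmin, and Pinto \cite[Theorem~2.18]{JKP} states that $\strep$ is injective for all $n$, $l$, and $z_{ij}$. We give a short proof of it; see Theorem~\ref{res:main}. To a unital representation $\pi$ of $\A$ we attach the representation $\tpi$ with $\tpi(s_i)=\pi(s_i)\otimes T_i$, and we show that
\[
\norm{\pi(x)}\leq\norm{\tpi(x)}\leq\norm{\strep(x)}\qquad(x\in\A).
\]
The first inequality holds because the shifts have almost invariant vectors. The second holds because $\tpi$ is a multiple of $\strep$, which comes down to a telescoping sum. From \Cstar-algebra theory, we need only that representations are contractive and that an injective one exists.

\begin{remark}\label{rem:earlier}
The earlier approaches that we know of are as follows.
\begin{enumerate}
\item In \cite{JKP}, the theorem is reached after fifteen auxiliary results. These provide a basis of the underlying involutive algebra, an injective representation of the subalgebra generated by the range projections, a faithful conditional expectation onto that subalgebra, and a decomposition of a Stinespring representation.
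\item The last of these stages can be replaced by the standard fact that a $\TT^n$-equivariant homomorphism is injective once it is injective on the fixed point algebra. See \cite[Section~4.5]{BO}, and \cite{KP} for an application to related algebras. One still needs the gauge action and its faithful expectation, a normal form for words to identify the fixed point algebra, and a separate proof of injectivity on that algebra.
\item Bhatt and Saurabh \cite[Section~2]{BS} classify the irreducible representations of $\A$ through the simultaneous Wold decomposition of \cite{JP,RSS}. This reduces the theorem to the case $l=0$ of the non-commutative tori, which is needed as a further input.
\item The case $l=n$ goes back to Proskurin \cite{Pr}; see also the introduction of \cite{KP}. Popescu \cite{Po} extends this case to row isometries, and obtains the corresponding von Neumann inequality from his theory of Berezin transforms.
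\end{enumerate}
The proof below needs no normal form, group action, expectation, dilation theorem, or classification of representations. It analyses no subalgebra of $\A$, and it takes no special case of the theorem for granted.
\end{remark}

\begin{remark}\label{rem:credit}
The ideas that we use have a history. The plan is that of the classical proof, by F{\o}lner sets and Fell's absorption principle, that the regular representation of an amenable group is injective on the full group \Cstar-algebra; see \cite[Sections~2.5 and~2.6]{BO}. For $l=0$, our proof is the twisted form of that argument. For untwisted Nica-covariant representations of semigroups, absorption is known as an isomorphism of \Cstar-algebras; see \cite[Proposition~1.1]{Ka}. The wandering subspace computation in Lemma~\ref{res:absorption} is the familiar one for \emph{pure} tuples, as in \cite{JP,Po}, and the reordering rule \eqref{eq:reordering} is that of \cite[Remark~1.4]{JKP}. Our contribution is the observation that, after tensoring with the shifts, this easy computation applies to every representation and to isometries and unitaries together, and that it is then enough for the whole theorem.
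\end{remark}

\medskip

\noindent The note has two further sections.

Section~\ref{sec:injectivity} contains the complete proof of the theorem.

Section~\ref{sec:consequences} is a supplement. It recovers the embedding theorem of \cite{JKP}, and it reads off the nuclearity of $\A$ from the operators constructed in Section~\ref{sec:injectivity}.

\section{Injectivity of the standard representation}\label{sec:injectivity}

\noindent
Let $\pi$ be a unital representation of $\A$ on a Hilbert space $K$, and set
\[
W_i\coloneqq\pi(s_i)\otimes T_i\in\B(K\otimes H)\qquad(i=1,\dotsc,n).
\]
The $W_i$ are isometries, they are unitary when $i>l$, and they satisfy \eqref{eq:relations}. Hence $\A$ has a unital representation $\tpi$ on $K\otimes H$ with $\tpi(s_i)=W_i$. We compare it first with $\pi$ and then with $\strep$.

\subsection{Almost invariant vectors}

For $N\geq1$, let $F_N\coloneqq\{0,\dotsc,N-1\}^n\subseteq\Gamma$. Define a unit vector $\xi_N\in H$ and an isometry $J_N\colon K\to K\otimes H$ by
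\[
\xi_N\coloneqq N^{-n/2}\sum_{k\in F_N}\e_k,
\qquad
J_Nh\coloneqq h\otimes\xi_N.
\]

\begin{lemma}\label{res:folner}
For all $x\in\A$, we have $\norm{\tpi(x)J_N-J_N\pi(x)}\to0$ as $N\to\infty$. Consequently, $\norm{\pi(x)}\leq\norm{\tpi(x)}$.
\end{lemma}

\begin{proof}
Write $\Delta_N(x)\coloneqq\tpi(x)J_N-J_N\pi(x)$. The symmetric difference of $F_N$ and $F_N+\delta_i$ has $2N^{n-1}$ elements, so
\[
\norm{T_i^\ast\xi_N-\xi_N}=\norm{T_i^\ast(\xi_N-T_i\xi_N)}\leq\norm{T_i\xi_N-\xi_N}=\sqrt{2/N}.
\]
Thus $\norm{\Delta_N(x)}\to0$ for $x=s_i$ and $x=s_i^\ast$. The elements $x$ with this property form a closed subalgebra, because
\[
\Delta_N(xy)=\tpi(x)\Delta_N(y)+\Delta_N(x)\pi(y)
\qquad\text{and}\qquad
\norm{\Delta_N(x)}\leq2\norm{x}.
\]
Hence all elements of $\A$ have it. The last statement follows on letting $N\to\infty$ in $\norm{\pi(x)}=\norm{J_N\pi(x)}\leq\norm{\tpi(x)}+\norm{\Delta_N(x)}$.
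\end{proof}

\subsection{Absorption}

For $k\in\Gamma$, let $W^k$ be the isometry $W_1^{k_1}\dotsm W_n^{k_n}$; negative exponents occur only for unitary factors. By \eqref{eq:relations}, we have $W_iW_j^m=z_{ij}^mW_j^mW_i$ for $j\neq i$ and $m\in\Gamma_j$, and therefore
\begin{equation}\label{eq:reordering}
W_iW^k=z_{i,1}^{k_1}\dotsm z_{i,i-1}^{k_{i-1}}\,W^{k+\delta_i}.
\end{equation}
Sums of projections are taken in the strong operator topology.

\begin{lemma}\label{res:absorption}
There are a Hilbert space $L$ and a unitary $U\colon L\otimes H\to K\otimes H$ such that $\tpi(x)=U(1\otimes\strep(x))U^\ast$ for all $x\in\A$.
\end{lemma}

\begin{proof}
For $i\leq l$, let $Q_i\coloneqq1-W_iW_i^\ast$. For $i>l$, let $Q_i$ be the projection onto $K\otimes\ell^2(\{k\in\Gamma:k_i=0\})$. In both cases,
\begin{equation}\label{eq:one_variable}
\sum_{m\in\Gamma_i}W_i^mQ_i(W_i^m)^\ast=1.
\end{equation}
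Indeed, for $i\leq l$ the partial sums telescope to $1-W_i^MW_i^{\ast M}$, and $W_i^{\ast M}\to0$ strongly as $M\to\infty$ because $T_i^{\ast M}\to0$ strongly. For $i>l$ the unitary $\pi(s_i)^m$ cancels against its adjoint, so that the $m$th term is the projection onto $K\otimes\ell^2(\{k\in\Gamma:k_i=m\})$.

Next, $Q_i$ commutes with $W_j$, and hence with $W_j^\ast$, when $j\neq i$. For $i>l$ this is clear, and for $i\leq l$ it holds because
\[
W_jW_iW_i^\ast=z_{ji}z_{ij}\,W_iW_i^\ast W_j=W_iW_i^\ast W_j.
\]
In particular, each of $Q_1,\dotsc,Q_l$ commutes with every $Q_i$. Since $Q_{l+1},\dotsc,Q_n$ evidently commute with each other, the products $P_i\coloneqq Q_1\dotsm Q_i$ are projections; we put $P_0\coloneqq1$. Multiplication of \eqref{eq:one_variable} by $P_{i-1}$ gives
\[
P_{i-1}=\sum_{m\in\Gamma_i}W_i^mP_i(W_i^m)^\ast.
\]
Using this for $i=1,\dotsc,n$ in turn, we obtain
\[
1=\sum_{k\in\Gamma}W^kP_n(W^k)^\ast.
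\]

Let $L$ be the range of $P_n$. The $k$th term of the last sum is the projection onto $W^kL$, and projections with sum $1$ are mutually orthogonal. Hence $K\otimes H=\bigoplus_{k\in\Gamma}W^kL$, and
\[
U(\eta\otimes\e_k)\coloneqq W^k\eta\qquad(\eta\in L,\ k\in\Gamma)
\]
defines a unitary. Comparing \eqref{eq:reordering} with \eqref{eq:shifts}, we find that $W_iU=U(1\otimes S_i)$. The two representations in the statement thus agree on the generators, so they are equal.
\end{proof}

\subsection{The theorem}

It remains to combine the two lemmas.

\begin{theorem}[de Jeu, Kuzmin, and Pinto]\label{res:main}
For all $n$, $l$, and $z_{ij}$ as in Definition~\ref{def:algebra}, the representation $\strep\colon\A_{\{z_{ij}\};l,n-l}\to\B(H)$ is injective.
\end{theorem}

\begin{proof}
By the Gelfand--Naimark theorem, we can choose $\pi$ to be isometric. Lemmas~\ref{res:folner} and~\ref{res:absorption} then give
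\[
\norm{x}=\norm{\pi(x)}\leq\norm{\tpi(x)}\leq\norm{\strep(x)}\qquad(x\in\A).\qedhere
\]
\end{proof}

\begin{remark}
For $n=l=1$, the argument reads as follows. If $V$ is any isometry and $T$ is the unilateral shift, then $V\otimes T$ is a pure isometry, hence a multiple of $T$. On the vectors $h\otimes\xi_N$, it acts almost as $V$ does, and likewise for the adjoints. This gives Coburn's result \cite{Co} that the Toeplitz algebra is universal for one isometry, without a separate discussion of the unitary part of $V$. In general, the same device spares us the up to $2^l$ summands of the simultaneous Wold decomposition of $\pi$, and the non-commutative tori that come with them.
\end{remark}

\section{Embeddings and nuclearity}\label{sec:consequences}

\noindent
For a non-empty set $I\subseteq\{1,\dotsc,n\}$, let $\A_I$ be the universal algebra obtained by keeping only those generators and relations in Definition~\ref{def:algebra} whose indices lie in $I$. Up to a renumbering of the generators, the next result is \cite[Theorem~3.1]{JKP}. As in that paper, we prove it by restricting the standard representation.

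\begin{corollary}
The unital $\ast$-homomorphism $\psi\colon\A_I\to\A$ with $\psi(s_i)=s_i$ for $i\in I$ is injective.
\end{corollary}

\begin{proof}
The closed span of the $\e_k$ with $k_j=0$ for all $j\notin I$ reduces $S_i$ for each $i\in I$. By \eqref{eq:shifts}, the restriction of $\strep\circ\psi$ to this subspace is the standard representation of $\A_I$, which is injective by Theorem~\ref{res:main}.
\end{proof}

The nuclearity of $\A$ is contained in \cite[Theorem~6.2]{RSS}, and it is derived by Rieffel deformation in \cite[Section~4]{JKP}. We use the standard criterion that a unital \Cstar-algebra is nuclear if its identity map is a pointwise norm limit of maps $\beta_N\circ\alpha_N$, where $\alpha_N$ and $\beta_N$ are unital completely positive maps into and out of a matrix algebra; see \cite[Sections~2.3 and~3.8]{BO}. Section~\ref{sec:injectivity} supplies such maps explicitly.

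\begin{proposition}
The algebra $\A$ satisfies this criterion, and is therefore nuclear.
\end{proposition}

\begin{proof}
Choose $\pi$ to be isometric, and identify $\A$ with $\pi(\A)$. The isometry $R_N\coloneqq U^\ast J_N\colon K\to L\otimes H$ is given by
\[
R_Nh=\sum_{k\in\Gamma}\bigl(P_n(W^k)^\ast(h\otimes\xi_N)\bigr)\otimes\e_k.
\]
Suppose that $k_i\notin\{0,\dotsc,N-1\}$. Then the vector $(W^k)^\ast(h\otimes\xi_N)$ is zero if $i\leq l$, and it is annihilated by $Q_i$ if $i>l$. Hence $R_N$ maps $K$ into $L\otimes\ell^2(F_N)$.

For $x\in\A$, let $\alpha_N(x)$ be the compression of $\strep(x)$ to $\ell^2(F_N)$. For $a\in\B(\ell^2(F_N))$, let $\beta_N(a)\coloneqq R_N^\ast(1\otimes a)R_N$. Both maps are unital and completely positive. The images of the matrix units under $\beta_N$ are the operators $J_N^\ast W^kP_n(W^{k'})^\ast J_N$ with $k,k'\in F_N$. These lie in $\A$, because $W^kP_n(W^{k'})^\ast$ is a finite sum of tensors $y\otimes b$ with $y\in\A$ and $b\in\B(H)$, and $J_N^\ast(y\otimes b)J_N=\langle b\xi_N,\xi_N\rangle y$. So $\beta_N$ takes its values in $\A$. Finally, Lemmas~\ref{res:absorption} and~\ref{res:folner} show that
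\[
\beta_N(\alpha_N(x))=R_N^\ast(1\otimes\strep(x))R_N=J_N^\ast\tpi(x)J_N\to x
\]
in norm for every $x\in\A$.
\end{proof}

\end{document}
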